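\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Alb}{{\rm Alb}}

\begin{document}
\title[Zero cycles on singular affine varieties]
{A Vanishing Theorem for Zero Cycles on Singular Affine Varieties}
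\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a log uniruled affine variety of dimension $d\ge 2$, with
arbitrary singularities, over an algebraically closed field of
characteristic zero. We show that its Chow group of zero cycles vanishes
if $H^{d-1}_{\rm cdh}(X,\sO)=0$, and that the converse holds over $\C$.
Over $\ov\Q$ the group always vanishes. The conjecture of Srinivas on
affine cones is a special case.

As an application, every vector bundle of rank $d$ on an affine open
subset of a $d$-dimensional Gorenstein Fano variety has a nowhere vanishing
section, whatever the singularities.

We also give two necessary conditions for the vanishing of the Chow group of
any complex affine variety. Using the recently announced proof of Bloch's
conjecture, we show that they are sufficient for all surfaces and for
normal rationally connected threefolds.
\end{abstract}

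\maketitle

\section{Introduction}
The Chow group of zero cycles of an affine variety decides whether its
vector bundles of top rank have nowhere vanishing sections, and whether its
smooth points are complete intersections. One would therefore like to know
when this group is zero. For a smooth complex variety, the generalized
Bloch conjecture predicts that this happens exactly when a smooth
compactification has no holomorphic form of top degree. The basic case in
which the prediction is known is that of uniruled varieties. On a singular
variety even this case is difficult, because rational curves which meet the
singular locus need not give rational equivalences. This paper proves a
singular version of the uniruled case, in every dimension and with no
restriction on the singularities.

Throughout, $k$ is an algebraically closed field of characteristic zero.
A {\sl variety} is a reduced, equidimensional, quasi-projective $k$-scheme,
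and may be reducible. For a variety $X$ of dimension $d$, we write $X_\sm$
for the smooth locus, $Z$ for the singular locus and $CH^d(X)$ for the
Levine--Weibel Chow group of zero cycles \cite{LW}.

The question has been studied most closely for cones. Let $X$ be the affine
cone over a smooth, projectively normal complex variety $T$ of dimension
$d-1$. Srinivas \cite{Sr} showed that $CH^d(X)=0$ implies
$H^{d-1}(T,\sO_T(1))=0$, and conjectured the converse. Krishna
(\cite{Kr1}, Theorem~1.5) deduced the converse for Cohen--Macaulay cones
from his Artin--Rees theorem in $K$-theory, and Morrow \cite{Mo} removed the
Cohen--Macaulay hypothesis. Corti\~nas, Haesemeyer, Walker and Weibel
\cite{CHWW} computed the $K$-theory of cones. Over $\ov\Q$, the
Bloch--Beilinson conjectures suggest that $CH^d(X)=0$ for all affine $X$
with $d\ge2$ ({\sl cf.} \cite{Kr4}, Question~1.7). Krishna and Srinivas
\cite{KS} proved this for graded algebras.

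We replace the grading by a condition on a canonical divisor. A
{\sl log model} of a variety $X$ consists of a projective resolution
$p:\wt X\to X$, which is an isomorphism over $X_\sm$, and a smooth
projective compactification $\wt X\subset Y$. We put
\[E=p^{-1}(Z)_{\rm red},\qquad D=\ov E\subset Y,\qquad
A=Y\setminus\wt X,\qquad V=Y\setminus D,\]
and require $D+A$ to be a strict normal crossing divisor.

\begin{defn}
$X$ is {\sl log uniruled} if it has a log model such that $K_Y+D$ is not
pseudo-effective on any component of $Y$.
\end{defn}

The divisor $A$ at infinity does not enter this condition. Thus a smooth
variety is log uniruled if it is uniruled. The cone over any projective
variety is log uniruled, since its general ruling has negative degree on
$K_Y+D$.

Let $\DB^j_X$ be the graded pieces of the Du Bois complex. For $X$ affine of
dimension $d\ge2$, put
\[\delta(X)=H^{d-1}(X,\DB^0_X)=H^{d-1}_{\rm cdh}(X,\sO).\]
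This is a finite dimensional vector space, and is a sum of local
contributions from finitely many singular points
(Lemma~\ref{lem:DB}). It is zero if $X$ has Du Bois singularities. For
isolated singularities it is $H^{d-1}(\wt X,\sO(-E))$.

\begin{thm}\label{thm:main}
Let $X$ be a log uniruled affine variety of dimension $d\ge2$ over $k$. Then
$CH^d(X)=0$ in each of the following cases.\\
$(i)$ $\delta(X)=0$.\\
$(ii)$ $X$ is open in a projective variety $\ov X$ with
$H^d(\ov X,\sO_{\ov X})=0$.\\
$(iii)$ The transcendence degree of $k$ over $\Q$ is at most $d-2$.

If $k=\C$, then $CH^d(X)=0$ if and only if $\delta(X)=0$.
\end{thm}

For the cone over a smooth $T$ one has
$\delta(X)=\bigoplus_{n\ge1}H^{d-1}(T,\sO_T(n))$, and the last assertion is
the conjecture of Srinivas. The following consequences concern varieties
which need have no group action.

\begin{cor}\label{cor:Fano}
Let $\ov X$ be a Gorenstein projective variety of dimension $d\ge2$ with
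$\omega_{\ov X}^{-1}$ ample, and let $X={\rm Spec}(R)$ be an affine open
subset. Then $CH^d(X)=0$. Every projective $R$-module of rank at least $d$
has a unimodular element, and every local complete intersection ideal of
height $d$ is a complete intersection.

In particular, this holds for $R=k[x_0,\dots,x_d]/(f)$, where $f$ is any
nonconstant square-free polynomial of degree at most $d+1$.
\end{cor}

\begin{cor}\label{cor:Qbar}
The same conclusions hold for every log uniruled affine variety of dimension
$d\ge2$ over $\ov\Q$.
\end{cor}

In Corollary~\ref{cor:Fano}, $\ov X$ may be reducible, non-normal or worse
than log canonical. Corollary~\ref{cor:Qbar} includes varieties whose Chow
group becomes nonzero over $\C$ (Example~\ref{exm:CY}).

The proof separates $CH^d(X)$ into a local part and a homotopy invariant
part. This can be done for every affine variety.

\begin{thm}\label{thm:formula}
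For every affine variety $X$ of dimension $d\ge2$ over $k$, there is an
exact sequence
\[\Omega^{d-1}_{k/\Q}\otimes_k\delta(X)\to CH^d(X)\to
H^{2d}_{\rm cdh}(X,\Q(d))\to0.\]
\end{thm}

Each of the two outer terms gives an obstruction to vanishing.

\begin{thm}\label{thm:necessary}
Let $X$ be a complex affine variety of dimension $d\ge2$ with $CH^d(X)=0$.
Then $\delta(X)=0$ and $\Gr^0_FH^d(X,\C)=0$.
\end{thm}

This suggests the following form of Bloch's conjecture for singular affine
varieties.

\begin{conj}\label{conj:Bloch}
The converse of Theorem~\ref{thm:necessary} holds.
\end{conj}

Theorem~\ref{thm:main} proves it for log uniruled varieties. We do not prove
it in general. For smooth $X$ it is the prediction recalled in the first
paragraph, which is open. In low dimension we can say more by using the
following statement.

\medskip
\noindent{\bf (B)} {\sl For a smooth connected projective complex surface
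$S$ with $p_g(S)=0$, the Albanese map on the degree zero part of $CH_0(S)$
is an isomorphism.}
\medskip

This is due to Bloch, Kas and Lieberman \cite{BKL} when $S$ is not of general
type. The general case is the main theorem of the recent preprint
\cite{OAI}. Only the next result depends on it.

\begin{thm}\label{thm:low}
Granting {\rm (B)}, Conjecture~\ref{conj:Bloch} holds for all affine
surfaces, and for all normal affine threefolds which are birational to a
smooth projective rationally connected threefold.
\end{thm}

Some comments on the origin of the methods are in order. The comparison of
$K$-theory with its cdh version through differential forms is due to
Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW}. We use its
refinement by Elmanto and Morrow \cite{EM}. Comparisons in the spirit of
Theorem~\ref{thm:formula} appear in \cite{CHWW} for graded rings, in
\cite{Kr3} for isolated singularities, and in the work of Burke, Popa and
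Shen \cite{BPS} for rational singularities. The last paper also applies the
minimal model program to zero cycles on log terminal varieties (see also
\cite{Bu}). Our Proposition~\ref{prop:klt} is an auxiliary result of that
kind, and we claim no priority for it. Bloch, Esnault and Levine \cite{BEL}
proved a decomposition of the diagonal for singular Fano hypersurfaces,
which is the closest predecessor of Corollary~\ref{cor:Fano} known to us.
Zhu \cite{Zhu} treated the Suslin homology of surfaces of negative log
Kodaira dimension. Reductions to (B), like the surface case of
Theorem~\ref{thm:low}, were given by Krishna \cite{Kr2} for singular
projective surfaces and by Yin and Zhu \cite{YZ} for Suslin homology.

The paper is organized as follows. Section~2 collects what we need about
motivic cohomology in top degree. Theorem~\ref{thm:formula} is proved in
Section~3 and Theorem~\ref{thm:necessary} in Section~4. Section~5 computes
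the Suslin homology of the smooth locus of a log Fano variety. Section~6
contains the main geometric step: if $K_Y+D$ is not pseudo-effective, the
Suslin homology of $Y\setminus D$ is generated by curves whose points all
have the same class. Theorem~\ref{thm:main} and its corollaries are deduced
there. The last section treats surfaces and threefolds.

\section{Motivic Cohomology in Top Degree}
For a separated $k$-scheme $T$ of finite type, let
$H^i(T,j)=H^i_{\rm cdh}(T,\Q(j))$ be the motivic cohomology of Friedlander
and Voevodsky with rational coefficients. Let $H^i_c(T,j)$ be the version
with compact support. We use the following standard facts from \cite{VSF}.
These groups have products and first Chern classes with supports. There is a
Mayer--Vietoris sequence for abstract blow-ups, and a localization sequence
for $H_c$. Both groups vanish for $i>j+\dim T$. If $T$ is smooth of pure
dimension $n$, with motive $M(T)$, there is a duality isomorphism
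\begin{equation}\label{eqn:duality}
H^{2n+s}_c(T,n+s)\cong{\rm Hom}(\Q,M(T)(s)[s]).
\end{equation}

For a variety $T$ of dimension $n$, put
\[h(T)=H^{2n}_c(T,n).\]
A smooth closed point $x$ has a class $[x]$ in $h(T)$ and in $H^{2n}(T,n)$,
coming from cohomology with support in $x$. If $T$ is smooth, then $h(T)$ is
its zeroth Suslin homology with rational coefficients, by
\eqref{eqn:duality}. So $h$ is covariant for all morphisms of smooth
varieties, and a morphism $g$ takes $[x]$ to $[g(x)]$. In particular there is
a degree map $h(T)\to\Q$ for smooth $T$. If $T$ is smooth and projective,
then $h(T)=CH_0(T)_\Q$. We call an open subset {\sl big} if its complement
has codimension at least two.

\begin{lem}\label{lem:open}
Let $U$ be a dense open subset of a variety $T$ of dimension $n$.\\
$(i)$ The map $h(U)\to h(T)$ is surjective, and is bijective if $U$ is big.\\
$(ii)$ $h(T)$ is spanned by the classes $[x]$ with $x\in U_\sm$, and
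$H^{2n+1}_c(T,n+1)$ is spanned by the products $[x]\cdot\lambda$ with
$\lambda\in k^*$.
\end{lem}
\begin{proof}
Part $(i)$ follows from the localization sequence and the vanishing range
for $T\setminus U$. The same argument reduces $(ii)$ to the case where $T=U$
is smooth. Suslin homology is spanned by points. By \eqref{eqn:duality}, the
group $H^{2n+1}_c(T,n+1)$ is a direct summand of $h(T\times\G_m)$, and the
point $(x,\lambda)$ projects to $[x]\cdot\lambda$.
\end{proof}

Let $X$ be a variety of dimension $n$ with a log model. For $s=0,1$, we define
$\rho$ as the following composite, with all groups taken in weight $n+s$:
\[H^{2n+s}_c(V)=H^{2n+s}(Y,D)\to H^{2n+s}(\wt X,E)\cong H^{2n+s}(X,Z)\to
H^{2n+s}(X).\]
For $s=0$, consideration of supports gives
\begin{equation}\label{eqn:rho}
\rho[x]=[x]\ \text{ for }x\in X_\sm,\qquad
\rho[x]=0\ \text{ for }x\in V\cap A.
\end{equation}

\begin{lem}\label{lem:rho}
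The map $\rho$ is surjective. Hence $H^{2n}(X,n)$ is spanned by the classes
of smooth points, and $H^{2n+1}(X,n+1)$ by their products with $k^*$.
\end{lem}
\begin{proof}
The last arrow is surjective because $\dim Z<n$. The cokernel of the first
arrow embeds in $H^{2n+s+1}_A(Y,D)$. This group is built from subquotients of
the groups $H^{2n+s+1-c}_{A\cap S}(S)$, where $S$ is an intersection of
$c\ge0$ components of $D$. Such an $S$ is smooth of dimension $n-c$. So each
of these groups is a higher Chow group generated by cycles of dimension $-1$,
and is zero. The second assertion follows from Lemma~\ref{lem:open}.
\end{proof}

\section{Formula for the Chow Group of Zero Cycles}
We refer to \cite{PS} (Section~7.3) for the Du Bois complex. The complex
$\DB^j_T$ is the direct image of $\Omega^j_{T_\bullet/k}$ from a cubical
hyperresolution $T_\bullet\to T$. For any subfield $l\subset k$, the same
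hyperresolution computes the cdh cohomology of $\Omega^j_{-/l}$, since cdh and
Zariski cohomology of these sheaves agree on smooth varieties \cite{CHW}. For
a log resolution $p:\wt T\to T$ which is an isomorphism outside the singular
locus $Z$, there is an exact triangle
\begin{equation}\label{eqn:triangle}
Rp_*\Omega^j_{\wt T}(\log E)(-E)\to\DB^j_T\to\DB^j_Z\xrightarrow{+1}.
\end{equation}
We also need the vanishing theorem of Steenbrink and of Guill\'en, Navarro
Aznar, Pascual Gainza and Puerta:
\begin{equation}\label{eqn:Steenbrink}
\sH^i(\DB^j_T)=0\quad\text{for } i+j>\dim T.
\end{equation}

\begin{lem}\label{lem:DB}
Let $T$ be a reduced quasi-projective scheme of dimension at most $d$.\\
$(i)$ For $i\ge1$, the support of $\sH^i(\DB^j_T)$ has dimension at most
$d-1-i$.\\
$(ii)$ If $d\ge2$, the differential $\sH^{d-1}(\DB^0_T)\to\sH^{d-1}(\DB^1_T)$
is surjective.
\end{lem}
\begin{proof}
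The locus where the fibers of $p$ have dimension at least $i\ge1$ has
dimension at most $d-1-i$, since its inverse image lies in $E$. So $(i)$
follows from \eqref{eqn:triangle} by induction on $d$.

For $(ii)$ we may assume $k=\C$. Both sheaves have finite support by $(i)$, so
we may work in the analytic topology. There the Du Bois complex resolves the
constant sheaf, and we get a spectral sequence $E_1^{j,i}=\sH^i(\DB^j_T)$
whose abutment vanishes in positive degrees. All differentials leaving
$E_r^{1,d-1}$ vanish by \eqref{eqn:Steenbrink}. The only differential entering
it is the one in $(ii)$, which must therefore be surjective.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\ov X$ be a projective variety of dimension $d\ge2$ with
$H^d(\ov X,\sO_{\ov X})=0$. Then $\delta(X)=0$ for every affine open
$X\subset\ov X$.
\end{lem}
\begin{proof}
Let $Q$ be the cone of $\sO_{\ov X}\to\DB^0_{\ov X}$. By the degeneration of
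the Hodge spectral sequence, the map
$H^i(\ov X,\sO_{\ov X})\to H^i(\ov X,\DB^0_{\ov X})$ is surjective for all
$i$. Hence $H^{d-1}(\ov X,Q)=0$. The sheaf $\sH^0(Q)$ is supported on the
singular locus. Together with Lemma~\ref{lem:DB}, this gives
$H^a(\ov X,\sH^b(Q))=0$ for $a+b\ge d$. So $H^{d-1}(\ov X,Q)$ maps onto
$H^0(\ov X,\sH^{d-1}(Q))$. The sheaf $\sH^{d-1}(Q)=\sH^{d-1}(\DB^0_{\ov X})$
has finite support, and is therefore zero.
\end{proof}

In the rest of this section $X$ is affine of dimension $d\ge2$. Put
\[W(X)=H^{2d-2}_{\rm cdh}(X,\Omega^{<d}_{-/\Q}).\]

\begin{lem}\label{lem:W}
The natural map $\Omega^{d-1}_{k/\Q}\otimes_k\delta(X)\to W(X)$ is surjective,
and $H^{2d-1}_{\rm cdh}(X,\Omega^{<d}_{-/\Q})=0$.
\end{lem}
\begin{proof}
On a hyperresolution, filter $\Omega^{<d}_{-/\Q}$ by the subcomplexes generated
by $\Omega^s_{k/\Q}$, for $0\le s\le d-1$. With $j=d-1-s$, the $s$th graded
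piece is $\Omega^s_{k/\Q}\otimes_k\Omega^{\le j}_{-/k}[-s]$. As $X$ is affine,
Lemma~\ref{lem:DB} gives $H^i(X,\DB^a_X)=0$ for all $a$ and all $i\ge d$. So
this piece has no cohomology in degree $2d-1$. In degree $2d-2$ its cohomology
is
\[\Omega^s_{k/\Q}\otimes_k{\rm Coker}\left(H^{d-1}(X,\DB^{j-1}_X)\to
H^{d-1}(X,\DB^j_X)\right).\]
This vanishes for $j\ge2$ by \eqref{eqn:Steenbrink}, and for $j=1$ by
Lemma~\ref{lem:DB}. The remaining piece, $j=0$, is the smallest step of the
filtration.
\end{proof}

\begin{lem}\label{lem:Adams}
The cycle class map identifies $CH^d(X)$ with the Adams eigenspace
$K_0(X)^{(d)}_\Q$.
\end{lem}
\begin{proof}
The group $CH^d(X)$ is uniquely divisible, and the kernel of
$CH^d(X)\to K_0(X)$ is killed by $(d-1)!$ (\cite{Kr4}, Theorems~1.3 and~1.4;
in characteristic zero these results go back to Levine). So $CH^d(X)$ embeds
in $K_0(X)_\Q$. The class of a smooth point has weight $d$, as it does already
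in $K$-theory with support in that point.

For surjectivity we may assume $X$ connected. Vector bundles on $X$ are
globally generated. Hence any $\alpha\in K_0(X)^{(d)}_\Q$ is $f^*\beta$ for a
morphism $f$ from $X$ to a product of Grassmannians. We may replace $\beta$ by
its component of weight $d$, which is a combination of structure sheaves of
subvarieties of codimension at least $d$. Translation by the product of the
general linear groups does not change their classes. By Kleiman's theorem, a
general translate is disjoint from $f(Z)$ and pulls back transversally to a
finite set of smooth points. So $\alpha$ is a combination of such points.
\end{proof}

{\bf Proof of Theorem~\ref{thm:formula}:}
Elmanto and Morrow (\cite{EM}, Theorem~1.1 and Sections~1.1, 1.2) construct
complexes $\Z(d)^{\rm mot}(T)$ for quasi-compact quasi-separated $\Q$-schemes
$T$. They satisfy $H^{2d}(\Z(d)^{\rm mot}(T))_\Q\cong K_0(T)^{(d)}_\Q$, and
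lie in natural fiber sequences
\[\Z(d)^{\rm mot}(T)\to\Z(d)^{\A}(T)\to C(T)[-1],\]
where $C(T)$ is the cone of
$R\Gamma(T,L\Omega^{<d}_{-/\Q})\to R\Gamma_{\rm cdh}(T,\Omega^{<d}_{-/\Q})$.
The functor $\Z(d)^{\A}$ commutes with filtered colimits of rings, and on
varieties it computes Friedlander--Voevodsky cohomology.

If $T$ is affine, then $R\Gamma(T,L\Omega^{<d}_{-/\Q})$ lives in degrees at
most $d-1$, and $d-1<2d-2$. By Lemmas~\ref{lem:W} and~\ref{lem:Adams}, we get
an exact sequence
\begin{equation}\label{eqn:EM}
H^{2d-1}(X,d)\xrightarrow{\partial}W(X)\to CH^d(X)\to H^{2d}(X,d)\to0.
\end{equation}
The theorem now follows from the first part of Lemma~\ref{lem:W}.
$\hfill\square$

\section{Non-vanishing of the Chow Group}
In this section $X$ is a complex affine variety of dimension $d\ge2$. We write
$X=X_0\otimes_{k_0}\C$, where $k_0\subset\C$ is countable and algebraically
closed. Singular cohomology with rational coefficients is written $H^i(T)$.

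We first show that the map $\partial$ of \eqref{eqn:EM} cannot account for all
of $W(X)$. The reason is that a homotopy invariant theory produces only
differential forms with simple poles.

\begin{prop}\label{prop:poles}
If $\delta(X)\ne0$, then $\partial$ is not surjective.
\end{prop}
\begin{proof}
Fix a nonzero linear form $\ell$ on $\delta(X_0)$ and a hyperresolution
$X_\bullet\to X_0$. For a smooth $k_0$-algebra $R$, put
$F(R)=H^{2d-1}(X_0\otimes R,d)$. The map $\partial$ is defined, and natural,
for all affine schemes. We follow it by the map induced by the projection
\[\Omega^{<d}_{X_\bullet\otimes R/\Q}\to
\sO_{X_\bullet}\otimes_{k_0}\Omega^{<d}_{R/k_0}.\]
Both $R\Gamma(X_\bullet,\sO)$ and $\Omega^{<d}_{R/k_0}$ have cohomology only in
degrees at most $d-1$. So the K\"unneth formula gives a natural map
\[\theta:F(R)\to\delta(X_0)\otimes_{k_0}
\frac{\Omega^{d-1}_{R/k_0}}{{\rm d}\Omega^{d-2}_{R/k_0}}
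\xrightarrow{\ell\otimes{\rm d}}\Omega^d_{R/k_0}.\]
We extend $F$ and $\theta$ to filtered colimits of smooth algebras. Then
$F(\C)=H^{2d-1}(X,d)$.

Let $L$ be a finitely generated field over $k_0$ with a divisorial valuation.
We claim that every element of $\theta(F(L))$ has at most a simple pole. Let
$R$ be the henselization of the valuation ring, $s$ a uniformizer, and
$K\subset R$ a coefficient field containing $k_0$. Tensoring the Gysin triangle
with the motive of $X_0$ and passing to the limit, we get an exact sequence
\[F(R)\to F(R[1/s])\xrightarrow{\rm res}H^{2d-2}(X_0\otimes K,d-1).\]
Given $\alpha\in F(R[1/s])$, the product
$\beta=\pm\{s\}\cdot{\rm res}(\alpha)\in F(K[s,s^{-1}])$ has the same residue as
$\alpha$. Hence $\theta(\alpha)-\theta(\beta)$ is regular. Write
\[\theta(\beta)=\sum_is^i\left(a_i\wedge\frac{{\rm d}s}{s}+b_i\right),\]
where $a_i$ and $b_i$ are forms on $K$. The substitution $s\mapsto s^2$ doubles
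$\beta$, so it doubles $\theta(\beta)$. If the lowest exponent $i$ occurring
were negative, this substitution would create a nonzero term with exponent
$2i<i$. So no negative exponent occurs, and the claim follows.

Now suppose that $\partial$ is surjective. For $R=\C$, the group
$\Omega^{d-1}_{\C/\Q}\otimes\delta(X)$, and hence $W(X)$, maps onto the middle
term in the definition of $\theta$. So $\theta(F(\C))$ contains all exact
forms. Choose $t_1,\dots,t_d\in\C$ algebraically independent over $k_0$. Then
$\omega={\rm d}t_1\wedge\dots\wedge{\rm d}t_d$ lies in $\theta(F(L))$ for some
finitely generated $L\subset\C$ containing the $t_i$, because
$\Omega^d_{L/k_0}\to\Omega^d_{\C/k_0}$ is injective.

Extend the $t_i$ to a transcendence basis $t_1,\dots,t_m$ of $L$. Take a
discrete valuation of $L$ which is trivial on $k_0(t_2,\dots,t_m)$ and at which
$t_1$ has a pole, say of order $e$. In the basis
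${\rm d}s,{\rm d}t_2,\dots,{\rm d}t_m$, the form $\omega$ has the coefficient
$\partial t_1/\partial s$. This has a pole of order $e+1\ge2$, contradicting
the claim.
\end{proof}

The next result uses the method of Bloch and Srinivas \cite{BS}.

\begin{prop}\label{prop:Hodge}
If $H^{2d}(X,d)=0$, then $\Gr^0_FH^d(X,\C)=0$.
\end{prop}
\begin{proof}
Embed the function field of a component of $X_0$ in $\C$. This gives a smooth
point of $X$, whose class vanishes. By continuity, there is a smooth
$k_0$-variety $S$ with a dominant map $g$ to the corresponding component of
$(X_0)_\sm$, such that the graph of $g$ has class zero in
$H^{2d}(X_0\times S,d)$. We replace $S$ by a suitable locally closed
subvariety, take the union over the components, and extend scalars to $\C$.
Then $g:S\to U$ is a finite \'etale cover of a dense open $U\subset X_\sm$, and
its graph has class zero in $H^{2d}(X\times S)$.

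As a correspondence, this class acts by the composite
\[H^d_c(S)\xrightarrow{g_*}H^d_c(U)\to H^d(X).\]
Since $g_*$ is surjective, the second map is zero. It remains to show that this
map is surjective on $\Gr^0_F$. In terms of a log model, it factors as
\[H^d_c(U)\to H^d_c(V)=H^d(Y,D)\to H^d(\wt X,E)=H^d(X,Z)\to H^d(X).\]
The first arrow is surjective on $\Gr^0_F$, since $\dim(V\setminus U)<d$ implies
$\Gr^0_FH^d_c(V\setminus U,\C)=0$. The second is bijective on $\Gr^0_F$, both
sides being $H^d(Y,\sO_Y(-D))$. The third is surjective, since $Z$ is affine of
dimension less than $d$.
\end{proof}

{\bf Proof of Theorem~\ref{thm:necessary}:}
If $CH^d(X)=0$, then \eqref{eqn:EM} shows that $\partial$ is surjective and that
$H^{2d}(X,d)=0$. Apply Propositions~\ref{prop:poles} and~\ref{prop:Hodge}.
$\hfill\square$

\section{Zero Cycles on Log Fano Varieties}
We return to an arbitrary $k$. Removing a divisor from a variety usually
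enlarges $h$. We begin with a case where it does not.

\begin{lem}\label{lem:remove}
Let $f:T\to T'$ be a morphism of irreducible projective varieties, with $T$
normal. Let $P\subset T$ be a normal $\Q$-Cartier prime divisor such that $P$ or
$-P$ is $f$-ample. Assume that the general fiber $F$ of $P\to f(P)$ is
irreducible of positive dimension, and that $h(F)\cong\Q$. Then
$h(T\setminus P)\to h(T)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $n=\dim T$. There is an exact sequence
\[H^{2n-1}(T,n)\to H^{2n-1}(P,n)\to h(T\setminus P)\to h(T)\to0.\]
By Lemma~\ref{lem:open}, the second group is spanned by the products
$[x]\cdot\lambda$ for general $x\in P$. So it suffices to show that
$[x]\in h(P)$ is the restriction of a class in $H^{2n-2}(T,n-1)$.

Let $z=f(x)$, and let $F\subset P$ be the fiber over $z$. Put $t=\dim f(P)$ and
$r=\dim F=n-1-t$. As $x$ is general, $z$ is a smooth point of $f(P)$, and
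$P_\sm\to f(P)$ is smooth above $z$. As $P$ is normal, $F^\circ=F\cap P_\sm$ is
big in $F$. Hence $h(F^\circ)\cong\Q$, and all points of $F^\circ$ have the
class $[x]$ in $h(P_\sm)=h(P)$.

Choose functions $a_1,\dots,a_t$ on a neighborhood $U$ of $z$ in $T'$ which cut
out the reduced point $z$ in $f(P)\cap U$. Multiply the localized first Chern
classes of the $f^*a_i$ and of $P$. By excision, we get a class
\[\gamma\in H^{2t+2}_F(f^{-1}(U),t+1)=H^{2t+2}_F(T,t+1).\]
Its restriction to $P$ is $\phi\cdot c_1(P)$, where $\phi\in H^{2t}_F(P,t)$ is
the pull-back of $[z]$.

Choose a very ample divisor $H\sim mP+f^*H'$ with $m\ne0$ and $H'$ Cartier on
$T'$. Since $H'$ is trivial near $z$, we have $\phi\cdot c_1(f^*H')=0$. Hence
\[\left(m\gamma\cdot c_1(H)^{r-1}\right)|_P=\phi\cdot c_1(H)^r.\]
Now $r$ general members of $|H|$ meet $F$ transversally in a nonempty finite
subset of $F^\circ$. The right hand side is the sum of the classes of these
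points, which is a positive multiple of $[x]$.
\end{proof}

We use the language of the minimal model program as in \cite{KM}. Recall the
following facts about a dlt pair $(T,\Delta)$ (\cite{KM}, Corollary~5.52;
\cite{Ko}, Theorems~4.16 and~4.19). A component $P$ of $\lfloor\Delta\rfloor$
is normal, and $(K_T+\Delta)|_P=K_P+\Delta_P$ with $(P,\Delta_P)$ dlt. The
intersection of two such components is of pure codimension two, and the pair
has strict normal crossings at its generic points. We call a projective pair
$(T,\Delta)$ {\sl log Fano} if it is dlt and $-(K_T+\Delta)$ is ample.

\begin{prop}\label{prop:klt}
Let $T$ be an irreducible normal projective variety.\\
$(i)$ If $(T,\Delta)$ is klt for some $\Delta$, then
$h(T)\cong CH_0(\wt T)_\Q$ for any projective resolution $\wt T$.\\
$(ii)$ If $(T,\Delta)$ is log Fano for some $\Delta$, then $h(T)\cong\Q$.
\end{prop}
\begin{proof}
A log Fano pair can be perturbed to a klt one (\cite{KM}, Proposition~2.43).
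Its resolutions are then rationally connected \cite{Zha}. So $(i)$ implies
$(ii)$ in each dimension. We prove $(i)$ by induction on $n=\dim T$, the case
$n\le1$ being clear.

By Lemma~\ref{lem:open}, a birational map which is an isomorphism in codimension
one does not change $h$. Passing to a small $\Q$-factorialization (\cite{BCHM},
Corollary~1.4.3), we may assume that $T$ is $\Q$-factorial and klt. Let
$T_0\to T$ be a log resolution with reduced exceptional divisor $\Gamma_0$. Over
$T$, the divisor $K_{T_0}+\Gamma_0$ is $\Q$-linearly equivalent to an effective
divisor with support $\Gamma_0$. By \cite{Bi} (Theorem~1.8), a minimal model
program over $T$ with scaling of an ample divisor terminates and contracts this
divisor. We get a finite sequence of flips and divisorial contractions of
$\Q$-factorial dlt pairs
\[(T_0,\Gamma_0)\dashrightarrow\cdots\dashrightarrow(T_m,0),\]
with $T_m\to T$ small. Only the divisorial contractions could change $h$.

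Let $f:T_i\to T_{i+1}$ be one of them. Its exceptional locus is a component $P$
of $\Gamma_i$, and $-P$ is $f$-ample. The general fiber $F$ of $P\to f(P)$ is
connected and normal, of dimension between $1$ and $n-1$. By adjunction,
$(F,(\Gamma_i)_P|_F)$ is log Fano. So $h(F)\cong\Q$ by induction.
Lemmas~\ref{lem:remove} and~\ref{lem:open} now give
$h(T_i)\cong h(T_i\setminus P)\cong h(T_{i+1})$.
\end{proof}

\section{Chow Group of Log Uniruled Varieties}
Let $V$ be a smooth irreducible variety of positive dimension. Adapting the
terminology of Huybrechts \cite{Hu}, we call a locally closed irreducible curve
in $V$ {\sl constant} if all its points have the same class in $h(V)$. We say
that $V$ {\sl has enough constant curves} if, for every dense open
$U\subset V$, the group $h(V)$ is spanned by points of constant curves
contained in $U$. This clearly holds if $h(V)\cong\Q$. The curves may have any
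genus.

\begin{lem}\label{lem:enough}
$(i)$ If a dense open subset of $V$ has enough constant curves, so does $V$. The
converse holds for big open subsets.\\
$(ii)$ If the components of the general fiber of a dominant morphism $V\to S$
have enough constant curves, so does $V$.
\end{lem}
\begin{proof}
Part $(i)$ follows from Lemma~\ref{lem:open}. For $(ii)$, let $U$ be given. The
group $h(V)$ is spanned by general points $x\in U$. Such a point lies on a
smooth component $G$ of a general fiber. In $h(G)$, it is a combination of
points on constant curves contained in $G\cap U$. Now apply $h(G)\to h(V)$.
\end{proof}

\begin{thm}\label{thm:constant}
Let $Y$ be a smooth irreducible projective variety of dimension $n\ge1$, and let
$D$ be a strict normal crossing divisor such that $K_Y+D$ is not
pseudo-effective. Then $V=Y\setminus D$ has enough constant curves.
\end{thm}
\begin{proof}
We use induction on $n$. A minimal model program for $K_Y+D$ with scaling of an
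ample divisor ends with a $\Q$-factorial dlt pair $(Y',D')$ and a Mori fiber
space $Y'\to S$ (\cite{BCHM}, Corollary~1.3.3; see also \cite{Bi},
Theorem~4.1). Put $V'=Y'_\sm\setminus D'$. The map $Y\dashrightarrow Y'$
extracts no divisor, so a big open subset of $V'$ embeds as an open subset of
$V$. By Lemma~\ref{lem:enough}, it suffices to treat $V'$.

\medskip
\noindent{\bf Case I:} $\dim S>0$.\\
The general fiber $F$ is normal and irreducible, of dimension between $1$ and
$n-1$. The divisor $D'|_F$ is reduced and $-(K_F+D'|_F)$ is ample. Compactify
$F_\sm\setminus D'$ by a log resolution of $(F,D'|_F)$. The log canonical
divisor of this compactification pushes forward to $K_F+D'|_F$, so it is not
pseudo-effective. By induction, $F_\sm\setminus D'$ has enough constant curves.
Since $V'\cap F$ is a big open subset of it, we conclude by
Lemma~\ref{lem:enough}.

\medskip
In the remaining cases $S$ is a point. Then $(Y',D')$ is log Fano and $Y'$ has
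Picard number one. If $n=1$, then $V'$ is $\P^1$ or $\A^1$, so
$h(V')\cong\Q$. We assume $n\ge2$.

\medskip
\noindent{\bf Case II:} $S$ is a point and $D'$ has at most one component.\\
We have $h(Y')\cong\Q$ by Proposition~\ref{prop:klt}. If $D'\ne0$, then $D'$ is
ample and normal, and it carries a log Fano pair by adjunction. So
$h(D')\cong\Q$, and Lemma~\ref{lem:remove} applies to $Y'\to S$. In both cases
$h(V')\cong h(Y'\setminus D')\cong\Q$.

\medskip
\noindent{\bf Case III:} $S$ is a point and $D'$ has distinct components $D_0$
and $D_1$.\\
Since $Y'$ has Picard number one and $H^1(Y',\sO_{Y'})=0$, there is a rational
function $u$ with divisor $aD_0-bD_1$, where $a,b>0$. We apply the induction
hypothesis to the fibers of $u:V'\to\G_m$.

Let $N\subset Y'$ be the closed set where $(Y',D')$ is not a strict normal
crossing pair. It is disjoint from $V'$, has dimension at most $n-2$, and
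contains no component of $D_0\cap D_1$. Outside $N$, the Euclidean algorithm
resolves the indeterminacy of $u$ by blowing up strata of codimension two. These
blow-ups are crepant for the reduced boundary. We extend them over $Y'$ and
resolve. This gives a projective birational morphism $\mu:Y''\to Y'$, which is
an isomorphism over $V'$, such that $Y''$ is smooth, $D''=Y''\setminus V'$ is a
strict normal crossing divisor, $u$ extends to $Y''\to\P^1$, and
\[K_{Y''}+D''=\mu^*(K_{Y'}+D')+R,\qquad{\rm Supp}(R)\subset\mu^{-1}(N).\]

Let $G$ be a component of a general fiber of $Y''\to\P^1$. It is smooth, it
meets $V'$, and $D''|_G$ has strict normal crossings. The set
$N\cap D_0\cap D_1$ has dimension at most $n-3$. On the rest of $N$, the map $u$
is a morphism to $\P^1$, whose general fiber also has dimension at most $n-3$.
Hence $\dim(\mu(G)\cap N)\le n-3$. For an ample divisor $H$ on $Y'$, it follows
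that $R\cdot G\cdot(\mu^*H)^{n-2}=0$. As $G$ has trivial normal bundle, we get
\[(K_G+D''|_G)\cdot(\mu^*H)^{n-2}=(K_{Y'}+D')\cdot H^{n-2}\cdot\mu(G)<0.\]
So $K_G+D''|_G$ is not pseudo-effective. By induction, $G\cap V'$ has enough
constant curves. Lemma~\ref{lem:enough} completes the proof.
\end{proof}

\begin{lem}\label{lem:infinity}
Let $X$ be an affine variety of dimension $d\ge2$. Let $C\subset X_\sm$ be a
locally closed irreducible curve whose points all have the same class $c$ in
$H^{2d}(X,d)$. Then $c=0$.
\end{lem}
\begin{proof}
Choose a log model, and let $\ov C$ be the closure of $C$ in $Y$. Since $X$ is
affine, $\ov C$ contains a point $y\in A$. Blowing up points at infinity
produces new log models, with $D$ replaced by its strict transform. As
$\ov C\not\subset D$, finitely many such blow-ups separate $\ov C$ from $D$ at
infinity. So we may assume $y\in V\cap A$.

Apply Lemma~\ref{lem:open} to the normalization of $\ov C\cap V$ and push
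forward to $V$. We get $[y]=\sum n_i[x_i]$ in $h(V)$, with $x_i\in C$. Taking
degrees gives $\sum n_i=1$. By \eqref{eqn:rho}, we have $c=\rho[y]=0$.
\end{proof}

{\bf Proof of Theorem~\ref{thm:main}:}
Choose a log model as in the definition of log uniruledness. Apply
Theorem~\ref{thm:constant} to each component of $V$. It shows that $h(V)$ is
spanned by points of constant curves contained in $X_\sm$. By
Lemma~\ref{lem:infinity}, the map $\rho$ kills these points. Since $\rho$ is
surjective (Lemma~\ref{lem:rho}), we get $H^{2d}(X,d)=0$.

By Theorem~\ref{thm:formula}, $CH^d(X)$ is then a quotient of
$\Omega^{d-1}_{k/\Q}\otimes_k\delta(X)$. The second factor vanishes in case
$(i)$, and also in case $(ii)$ by Lemma~\ref{lem:proj}. The first factor
vanishes in case $(iii)$. The last assertion follows from $(i)$ and
Theorem~\ref{thm:necessary}.
$\hfill\square$

\medskip
{\bf Proof of Corollaries~\ref{cor:Fano} and~\ref{cor:Qbar}:}
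Let $\ov X$ be as in Corollary~\ref{cor:Fano}, with normalization
$\nu:\ov X^\nu\to\ov X$. By duality, $\nu^*\omega_{\ov X}$ is the class of
$K_{\ov X^\nu}+B$, where $B$ is the conductor divisor. This divisor is
effective, and contains every prime divisor lying over the singular locus.
Choose a log model of $X$ with a morphism $Y\to\ov X^\nu$. On each component,
the push-forward of $K_Y+D$ is at most the anti-ample divisor
$K_{\ov X^\nu}+B$. So $X$ is log uniruled. Moreover,
$H^d(\ov X,\sO_{\ov X})$ is dual to $H^0(\ov X,\omega_{\ov X})=0$. Hence
$CH^d(X)=0$ by Theorem~\ref{thm:main}$(ii)$. For the hypersurface $f=0$, we take
its closure in $\P^{d+1}$, whose dualizing sheaf is $\sO(\deg f-d-2)$. In
Corollary~\ref{cor:Qbar}, the vanishing is Theorem~\ref{thm:main}$(iii)$.

The remaining assertions hold whenever $CH^d(X)=0$. The one on projective
modules is Murthy's theorem (\cite{Mu}, Theorem~3.8) in rank $d$, and Serre's
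splitting theorem in higher rank. The one on ideals follows from the
identification of $CH^d(X)$ with the Euler class group (\cite{Kr4},
Theorem~1.6), as in Corollary~1.8 of that paper.
$\hfill\square$

\begin{exm}\label{exm:CY}
Let $\ov X\subset\P^{d+1}$ be a hypersurface of degree $d+2$ over $\ov\Q$ with
isolated singularities, where $d\ge2$. Let $X$ be an affine open subset
containing a point which is not log canonical. On a log model mapping to
$\ov X$, the divisor $K_Y+D$ is equivalent to an exceptional divisor with a
negative coefficient. Such a divisor is not pseudo-effective, by a lemma of
Lazarsfeld (see \cite{KL}). So $CH^d(X)=0$. On the other hand, the dual of
$\delta(X)$ is $H^1_E(\wt X,\omega_{\wt X}(E))$. This contains the nonzero space
$H^0(X_\sm,\omega_X)/H^0(\wt X,\omega_{\wt X}(E))$. So $CH^d(X_\C)\ne0$.
\end{exm}

\section{Surfaces and Threefolds}
In this section $k=\C$. We write $W_\bullet$ for the weight filtration, and
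abbreviate $\Gr^0_FH^i(T,\C)$ to $\Gr^0_FH^i(T)$.

\begin{lem}\label{lem:surface}
Let $X$ be a variety of dimension two, not necessarily affine, with a log model.
Assume that $\Gr^0_FH^2(X)=0$ and $W_2H^3(X)=0$. Then $H^2(Y,\sO_Y)=0$, and the
pull-back $H^4(X,2)\to CH_0(\wt X)_\Q$ is an isomorphism.
\end{lem}
\begin{proof}
There is an exact sequence
\[H^3(\wt X,2)\oplus H^3(Z,2)\to H^3(E,2)\to H^4(X,2)\to CH_0(\wt X)_\Q\to0.\]
We may replace $Z$ here by its seminormalization. This changes neither motivic
nor singular cohomology, and $E\to Z$ lifts to it. Let $\ov Z$ be the
compactification of $Z$ obtained by adding smooth points. The points of
$D\setminus E$ are smooth on $D$, so $E\to Z$ extends to $D\to\ov Z$.

By Lemma~\ref{lem:rho}, the group $H^3(E,2)$ is spanned by the products
$c_1(L|_E)\cdot\lambda$, with $L\in\Pic(D)$ and $\lambda\in\C^*$. So the
isomorphism follows if some positive power of each $L|_E$ comes from
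$\Pic(Y)\oplus\Pic(\ov Z)$.

Applying $\Gr^0_F$ to the Mayer--Vietoris sequence in singular cohomology, we
get an exact sequence
\[H^1(Y,\sO)\oplus H^1(\ov Z,\sO)\to H^1(D,\sO)\to\Gr^0_FH^2(X)\to
H^2(Y,\sO)\to0.\]
Hence $H^2(Y,\sO_Y)=0$. Moreover, $\Pic^0(Y)\times\Pic^0(\ov Z)\to\Pic^0(D)$ is
surjective on Lie algebras, and so is surjective.

Let $L\in\Pic(D)$. The Hodge structure $H^2(E)$ is pure of type $(1,1)$, so it
maps to zero in $H^3(X)$. By strictness, it is a quotient of
$H^2(Y)\oplus H^2(\ov Z)$. By semisimplicity and the Lefschetz $(1,1)$ theorem,
it is spanned by classes from $\Pic(Y)\oplus\Pic(\ov Z)$. After taking a power
of $L$ and twisting by such classes, we may assume that $L$ has degree zero on
every complete component of $E$. We then twist by points of $D\setminus E$,
which does not affect $L|_E$, to get $L\in\Pic^0(D)$. This proves the lemma.
\end{proof}

{\bf Proof of Theorem~\ref{thm:low}:}
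Assume that $\delta(X)=0$ and $\Gr^0_FH^d(X)=0$. By Theorem~\ref{thm:formula},
we must show that $H^{2d}(X,d)=0$. Since $X$ is affine, $H^i(X)=0$ for $i>d$.
Choose a log model which maps to the closure of $X$ for some embedding in an
affine space. Then $A$ is the support of a nef and big divisor $H$.

\medskip
\noindent{\bf Case I:} $d=2$.\\
Lemma~\ref{lem:surface} gives $H^4(X,2)\cong CH_0(\wt X)_\Q$, and shows that
each component of $Y$ has $p_g=0$. To show that $CH_0(\wt X)=0$, we may assume
$Y$ connected. Let $B$ be the quotient of $\Alb(Y)$ by the images of the
Jacobians of the components of $A$. By (B), it suffices to show that $B=0$. The
map $Y\to B$ contracts each component of $A$. So the pull-back $N$ of an ample
divisor on $B$ satisfies $N\cdot H=0$ and $N^2\ge0$. By the Hodge index theorem,
$N$ is numerically trivial. Hence $Y\to B$ is constant, and $B=0$.

\medskip
\noindent{\bf Case II:} $d=3$, $X$ is normal and $Y$ is rationally connected.\\
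Here $CH_0(Y)=\Z$, so $CH_0(\wt X)=0$. Since $\dim Z\le1$, we have an exact
sequence
\[H^5(\wt X,3)\to H^5(E,3)\to H^6(X,3)\to0.\]
By Lemma~\ref{lem:rho}, it suffices to show that $CH^2(Y)_\Q\to H^4(E,2)$ is
surjective.

As $Z$ is affine, $H^i(Z)=0$ for $i\ge2$. The Mayer--Vietoris sequence then
shows that
\begin{equation}\label{eqn:onto}
H^i(\wt X)\to H^i(E)\quad\text{is surjective for } i=3,4.
\end{equation}
In particular $W_2H^3(E)=0$. The same sequence gives $\Gr^0_FH^2(E)=0$, because
$H^2(Y,\sO_Y)$ and $\Gr^0_FH^3(X)$ are zero. So Lemma~\ref{lem:surface} applies
to the surface $E$. Let $E_i$ be its components and $D_i$ their closures. We get
$p_g(D_i)=0$ and
\[H^4(E,2)\cong\bigoplus_iCH_0(E_i)_\Q.\]

The group $H^4(Y)$ is spanned by classes of curves, since $H^2(Y,\sO_Y)=0$. It
maps onto $H^4(E)$ by \eqref{eqn:onto} and strictness. So we need only consider
cycles which have degree zero on every complete $E_i$. Adding points at
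infinity, we lift such a cycle to cycles of degree zero on all the $D_i$. Let
$B$ be the quotient of $\prod_i\Alb(D_i)$ by the images of the Jacobians of the
components of the curves $A\cap D_i$. By (B), the class of our cycle in
$\bigoplus_iCH_0(E_i)$ depends only on the image of the lift in $B$.

The Gysin sequence identifies $H_1(B,\Q)$ with $\bigoplus_iW_3H^3(E_i)$. The map
$H^3(E)\to\bigoplus_iH^3(E_i)$ is surjective, since the $E_i$ meet along curves.
By \eqref{eqn:onto} and strictness, $H^3(Y)$ maps onto $H_1(B,\Q)$. Hence the
intermediate Jacobian of $Y$ maps onto $B$. Finally, the Abel--Jacobi map from
homologically trivial cycles of codimension two onto this Jacobian is
surjective, because $CH_0(Y)=\Z$ (\cite{BS}, Theorem~1). It commutes with
restriction to the $D_i$. This proves the required surjectivity.
$\hfill\square$

\end{document}
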